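\documentclass[11pt]{article}
\usepackage[margin=1.05in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[round]{natbib}
\usepackage[colorlinks=true,allcolors=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Pp}{\mathbb{P}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\KL}{\operatorname{KL}}
\newcommand{\mean}{\operatorname{mean}}
\newcommand{\pK}{p_{\mathrm K}}
\newcommand{\pSP}{p_{\mathrm{SP}}}
\newcommand{\pB}{p_{\mathrm{bet}}}
\newcommand{\aL}{\alpha_{\mathrm L}}
\newcommand{\aU}{\alpha_{\mathrm U}}

\title{A short proof of the triple efficiency\\ of Gaffke's confidence interval}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Gaffke's confidence interval for the mean of iid data in $[0,1]$ has two
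Dirichlet quantiles as its endpoints. Ming, Ramdas, Shen, Wang and
Waudby-Smith recently showed that it is first-order efficient in three
regimes: fixed confidence level, moderate deviations, and large deviations.
We prove their result in full from two finite-sample inequalities, each of
which takes a few lines. The first traps the optimized-betting p-value between
Gaffke's p-value and a power of it. The second says that a valid confidence
bound can rarely beat Gaffke's bound computed at a somewhat larger error level.
What remains is one Taylor expansion and the strong law of large numbers.
The large-deviation limits are obtained almost surely.
\end{abstract}

\section{Introduction}

Estimating the mean of a bounded random variable, with a guarantee that holds
at every sample size, is among the oldest problems of nonparametric statistics.
\citet{Gaffke} proposed to test a candidate mean by comparing it with a
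randomly weighted average of the observations and one extra zero.
\citet{LMT} studied the resulting confidence interval, and \citet{VT}
established its coverage by proving that Gaffke's statistic is a p-value.

The main result of \citet[Theorems 5.1, 5.3 and 5.4]{Triple} is that this
interval is also efficient, in three senses. Let the data be iid on $[0,1]$
with mean $\mu$ and variance $\sigma^2$, and let $e^{-h_n}$ be the error level
in each tail. When $h_n$ is constant, the endpoints agree to first order with
those of the Wald interval. When $h_n\to\infty$ and $h_n/n\to0$, they are
$\mu\pm\sigma\sqrt{2h_n/n}$ to first order. When $h_n/n\to c>0$, they converge
to the relative-entropy benchmarks of \citet{DBJ}. In the last two regimes, no
valid interval does better at either endpoint.

The original proof treats each regime separately. At fixed levels it uses a
triangular-array central limit theorem. For moderate deviations it uses an
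exponential tilt of the Dirichlet weights, and then a likelihood-ratio
expansion to handle competing intervals. For large deviations it uses uniform
convergence of empirical information profiles, an inductive comparison with
the symmetric-polynomial (SymPol) p-value, a further change of measure, and the
validity theorem.

We replace these arguments with two inequalities that hold for every $n$. The
first, Theorem~\ref{thm:compare}, compares Gaffke's p-value $\pK$ with the
optimized-betting p-value $\pB$:
\[
 \pK\le\pB\le\frac{\pK^{\,\theta}}{1-\theta},\qquad 0<\theta<1.
\]
The constants do not depend on $n$, so $\log\pK\sim\log\pB$ however slowly or
quickly the p-values vanish. The Dirichlet weights then disappear from both
vanishing-level regimes. The second, Theorem~\ref{thm:competitor}, compares
Gaffke's lower endpoint $L_q$ at level $q$ with any lower bound $\widetilde L$
valid at level $\beta$:
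\[
 \Pp\{L_q<m<\widetilde L\}\le\beta/q,\qquad 0<m<\mu.
\]
Once the limit of $L_q$ is known, its optimality follows with no new
computation, in both regimes at once.

Several ingredients come from earlier work. The inequality $\pK\le\pB$ is due
to \citet{Gaffke}. Our converse adapts an idea of \citet[Theorem~1.1]{BC}, who
reversed Chernoff's bound for log-concave laws by combining convexity with
negative moments of the tail function. Other bounds on Dirichlet tails appear
in the bandit literature; see \citet{RH} and \citet{BMNTV}.
Lemma~\ref{lem:lf} is the duality of \citet{HT}, which we derive from the
first-order condition for a log-optimal bet \citep{BellCover,LRR}.
Theorem~\ref{thm:competitor} is a version of the classical change of measure,
which was used to bound interval widths by \citet{SR} and \citet{DBJ}.
Among later papers, \citet[Theorem~3.3]{PR} find the almost sure exponential
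rate of Gaffke's p-value for likelihood-ratio inputs, and \citet{MR} construct
a different interval with Gaussian and large-deviation efficiency. We do not
know of another proof of the full three-regime result.

All of these ingredients are proved below where we need them. The limits and
the bounds for competitors rely only on textbook facts. The theorem of
\citet{VT} is quoted, as it is in the original paper, and we use it only to say
that Gaffke's interval has its nominal finite-sample coverage.

Section~\ref{sec:tests} defines the p-values and proves the first inequality.
Section~\ref{sec:ci} turns to intervals and proves the second.
Section~\ref{sec:eff} states the three efficiency theorems, whose proofs are in
the appendix, and Section~\ref{sec:discussion} closes with a few remarks.

\section{Three tests for a bounded mean}\label{sec:tests}

In this section we fix a sample $\mathbf x\in[0,1]^n$ and a candidate mean
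$m\in(0,1)$. The symbols $\Pp_*$ and $\E_*$ refer to auxiliary randomness, with
the sample held fixed.

\subsection{Gaffke's p-value}

Let $E_0,\dots,E_n$ be independent unit exponential variables. The weights
$D_i=E_i/\sum_{j=0}^nE_j$ are uniform Dirichlet. Put
$S_{\mathbf x}=\sum_{i=1}^nx_iD_i$. Gaffke's p-value for the hypothesis that the
mean is at most $m$ is
\[
 \pK(m)=\Pp_*\{S_{\mathbf x}\le m\}=\Pp_*\{Y_m\le0\},
 \qquad Y_m=\sum_{i=1}^n(x_i-m)E_i-mE_0.
\]
By independence,
\begin{equation}\label{eq:laplace}
 \E_*e^{-\lambda Y_m}=\frac1{1-\lambda m}\prod_{i=1}^n\frac1{1+\lambda(x_i-m)},
 \qquad -1<\lambda<1/m,
\end{equation}
and the expectation is infinite for $\lambda\ge1/m$.

\begin{theorem}[\citealp{VT}]\label{thm:VT}
If the observations are independent, take values in $[0,1]$, and have means at
most $m$, then $\Pp\{\pK(m)\le q\}\le q$ for all $q\in[0,1]$.
\end{theorem}

\subsection{The betting and SymPol p-values}

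Write $f_\lambda(x)=1+\lambda(x-m)$. As $\lambda$ ranges over $[0,1/m]$, these
functions are exactly the convex combinations of $f_0=1$ and $f_{1/m}=x/m$.
The optimized-betting p-value is
\[
 \pB(m)=\frac1{W(m)},\qquad
 W(m)=\max_{0\le\lambda\le1/m}\prod_{i=1}^nf_\lambda(x_i).
\]
Let $A_k$ be the average of $\prod_{i\in I}(x_i/m)$ over the $k$-element subsets
$I$ of $\{1,\dots,n\}$, with $A_0=1$. The SymPol p-value of \citet{SymPol} is
$\pSP(m)=1/\max_{0\le k\le n}A_k$. With $s=\lambda m$, we have
\[
 \prod_{i=1}^nf_\lambda(x_i)=\prod_{i=1}^n\Bigl(1-s+s\frac{x_i}m\Bigr)
 =\sum_{k=0}^n\binom nks^k(1-s)^{n-k}A_k.
\]
The binomial weights sum to one. When $s=k/n$, the $k$th weight is the largest,
and so it is at least $1/(n+1)$. Therefore
\begin{equation}\label{eq:sympol}
 \frac{\pB(m)}{n+1}\le\pSP(m)\le\pB(m).
\end{equation}
The formulas above also show that all three p-values are nondecreasing in $m$.

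\subsection{A pointwise comparison}

\begin{theorem}\label{thm:compare}
For all $n$, $\mathbf x\in[0,1]^n$, $m\in(0,1)$ and $\theta\in(0,1)$,
\[
 \pK(m)\le\pB(m)\le\frac{\pK(m)^\theta}{1-\theta}.
\]
\end{theorem}

\begin{proof}
Let $Z=\sum_{i=1}^n(x_i-m)E_i$. Integrating out $E_0$ gives, for
$0\le\lambda\le1/m$,
\[
 \pK(m)=\E_*\min\{1,e^{-Z/m}\}\le\E_*e^{-\lambda Z}
 =\prod_{i=1}^n\frac1{f_\lambda(x_i)},
\]
where $1/0=\infty$. This is the first inequality.

For the second, let $F$ be the distribution function of $Y_m$. The summand
$-mE_0$ makes $F$ continuous and strictly positive on $\R$. Moreover, $F$ is
log-concave. Indeed, $F(y)$ is the integral of a log-concave density over the
$y$-section of a convex set, and marginals of log-concave functions are
log-concave \citep{Prekopa}. A supporting line of $\log F$ at zero therefore
gives $\gamma\ge0$ such that $F(y)\le\pK(m)e^{\gamma y}$ for all $y$. Since
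$F(Y_m)$ is uniform on $(0,1)$,
\[
 \E_*e^{-\theta\gamma Y_m}\le\pK(m)^\theta\,\E_*F(Y_m)^{-\theta}
 =\frac{\pK(m)^\theta}{1-\theta}.
\]
The left side is finite, so $\theta\gamma<1/m$. By \eqref{eq:laplace}, it is at
least $1/W(m)$.
\end{proof}

In logarithmic form, the theorem reads
$\log W\le-\log\pK\le\theta^{-1}\{\log W-\log(1-\theta)\}$. Let $n\to\infty$ and
then $\theta\uparrow1$. For arbitrary sequences of samples and candidate means,
and any $h_n\to\infty$, we obtain
\begin{equation}\label{eq:transfer}
 \frac{\log W(m_n)}{h_n}\to a\in[0,\infty)
 \quad\Longrightarrow\quad
 \frac{-\log\pK(m_n)}{h_n}\to a.
\end{equation}

\section{Confidence bounds}\label{sec:ci}

From now on $X_1,X_2,\dots$ are iid with law $P$ on $[0,1]$, mean
$\mu\in(0,1)$ and variance $\sigma^2$. All statistics are evaluated at
$(X_1,\dots,X_n)$ unless an argument is shown.

\subsection{Inverting the tests}

For $q\in(0,1)$ and $j\in\{\mathrm K,\mathrm{SP},\mathrm{bet}\}$, define
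\[
 L^j_q(\mathbf x)=\inf\{m\in(0,1):p_j(m)>q\},\qquad
 U^j_q(\mathbf x)=1-L^j_q(\mathbf 1-\mathbf x),
\]
with $\inf\varnothing=1$. Monotonicity in $m$ gives
\begin{equation}\label{eq:invert}
 L^j_q<m\quad\Longrightarrow\quad p_j(m)>q\quad\Longrightarrow\quad L^j_q\le m.
\end{equation}
We omit the superscript when $j=\mathrm K$. Then $L_q$ is the $q$-quantile of
$S_{\mathbf x}$, and $U_q$ is the $(1-q)$-quantile of $D_0+S_{\mathbf x}$. For
tail levels with $\aL+\aU<1$, the Gaffke interval has endpoints
$L_{\aL}\le U_{\aU}$. The results below do not depend on whether the endpoints
are included, and we include them.

Call a Borel function $\widetilde L:[0,1]^n\to\R$ a \emph{level-$\beta$ lower
bound} if $Q^n\{\widetilde L>\mean(Q)\}\le\beta$ for every law $Q$ on $[0,1]$.
Upper bounds are defined in the same way. By Theorem~\ref{thm:VT} and
\eqref{eq:invert}, $L_q$ is a level-$q$ lower bound; the cases
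$\mean(Q)\in\{0,1\}$ are trivial. The reflection $x\mapsto1-x$ exchanges lower
and upper bounds. Hence $U_q$ is a level-$q$ upper bound, and in all proofs it
is enough to consider lower endpoints.

\subsection{A least-favorable law}

For $0<m<1$, let $d(P,m)$ be the infimum of $\KL(P\|Q)$ over laws $Q$ on
$[0,1]$ with mean $m$. We write $P/f$ for the measure with density $1/f$ with
respect to $P$.

\begin{lemma}\label{lem:lf}
Let $0<m<\mu$. The maximum of $\int\log f_\lambda\,\dd P$ over
$\lambda\in[0,1/m]$ is attained and equals $d(P,m)$. A maximizer $f=f_\lambda$
is positive $P$-almost surely, $\log f$ is $P$-integrable, and
\[
 a:=\int\frac1f\,\dd P\le1,\qquad b:=\int\frac{x}{mf}\,\dd P=1.
\]
In particular, $Q_m=P/f+(1-a)\delta_0$ is a law on $[0,1]$ with mean $m$.
\end{lemma}

\begin{proof}
Since $f_\lambda\le1/m$, Fatou's lemma shows that the objective is upper
semicontinuous, so a maximizer $f$ exists. The value at $\lambda=0$ is zero, so
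$\log f$ is integrable.

Let $g$ be $1$ or $x/m$, and let $0<\eta\le1/2$. Comparing $f$ with
$(1-\eta)f+\eta g$ gives
\[
 \int\eta^{-1}\log\{1+\eta(g/f-1)\}\,\dd P\le0.
\]
The integrand is at least $-2\log2$ and tends to $g/f-1$ as $\eta\downarrow0$.
Fatou's lemma yields $a\le1$ and $b\le1$. We have $\lambda>0$, since otherwise
$b=\mu/m>1$. The identity $(1-\lambda m)a+\lambda mb=\int(f/f)\,\dd P=1$ now
forces $b=1$.

As $Q_m\ge P/f$, we have $d(P,m)\le\KL(P\|Q_m)\le\int\log f\,\dd P$. Conversely,
let $Q$ have mean $m$ and $\KL(P\|Q)<\infty$, and put $\rho=\dd P/\dd Q$. By
Jensen's inequality,
\[
 \int\log f\,\dd P-\KL(P\|Q)=\int\log\frac f\rho\,\dd P
 \le\log\int f\,\dd Q=0.\qedhere
\]
\end{proof}

\subsection{Comparison with an arbitrary valid bound}

\begin{theorem}\label{thm:competitor}
If $\widetilde L$ is a level-$\beta$ lower bound, then for all $0<m<\mu$ and
$0<q<1$,
\[
 P^n\{L_q<m<\widetilde L\}\le\beta/q.
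\]
\end{theorem}

\begin{proof}
Call the event $B$, and take $f$ and $Q_m$ from Lemma~\ref{lem:lf}. On $B$,
Theorem~\ref{thm:compare} and \eqref{eq:invert} give
$\prod_if(x_i)\le W(m)\le1/\pK(m)<1/q$. Since $P/f\le Q_m$ and $Q_m$ has mean
$m$,
\[
 P^n(B)=\int_B\prod_{i=1}^nf(x_i)\,\dd(P/f)^n\le\frac{Q_m^n(B)}q\le\frac\beta q.
 \qedhere
\]
\end{proof}

\begin{corollary}\label{cor:competitor}
Let $q_n=e^{-h_n}\in(0,1)$ with $h_n\to\infty$, and put $q_n'=h_nq_n$. Then
$q_n'\le1/e$ and $\log(1/q_n')\sim h_n$. If $\widetilde L_n$ is a level-$2q_n$
lower bound and $m_n\in(0,\mu)$ is deterministic, then
\[
 P^n\{L_{q_n'}<m_n\}\to1\quad\Longrightarrow\quad P^n\{\widetilde L_n>m_n\}\to0.
\]
\end{corollary}

\begin{proof}
The claims about $q_n'$ follow from $he^{-h}\le1/e$ and
$\log(1/q_n')=h_n-\log h_n$. By Theorem~\ref{thm:competitor},
$P^n\{\widetilde L_n>m_n\}\le P^n\{L_{q_n'}\ge m_n\}+2/h_n$.
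\end{proof}

\section{Efficiency in three regimes}\label{sec:eff}

Let $\bar X_n$ and $\widehat\sigma_n^2$ be the mean and variance of the
empirical law. Let $\Phi$ be the standard normal distribution function, and put
$z_q=\Phi^{-1}(q)$. All tail levels are deterministic. The three theorems below
contain Theorems 5.1, 5.3 and 5.4 of \citet{Triple}, respectively.

\subsection{Fixed levels}

\begin{theorem}\label{thm:fixed}
Assume $\sigma>0$, and let $\aL,\aU>0$ be fixed with $\alpha=\aL+\aU<1$. Almost
surely,
\[
 L_{\aL}=\bar X_n+\frac{\widehat\sigma_n}{\sqrt n}z_{\aL}+o(n^{-1/2}),\qquad
 U_{\aU}=\bar X_n+\frac{\widehat\sigma_n}{\sqrt n}z_{1-\aU}+o(n^{-1/2}),
\]
and so $\sqrt n\,(U_{\aU}-L_{\aL})\to\sigma(z_{1-\aU}-z_{\aL})$. The coverage
probability tends to $1-\alpha$, whether or not the endpoints are included.
\end{theorem}

\noindent See Appendix~\ref{app:fixed} for the proof.

\subsection{Moderate deviations}

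Here the interval still shrinks to $\mu$. Competitors face only a bound on
their total error probability and may divide it between the tails as they wish.

\begin{theorem}\label{thm:md}
Assume $\sigma>0$. Let $q_n=e^{-h_n}\in(0,1/2)$ with $h_n\to\infty$ and
$h_n/n\to0$, and put $r_n=\sigma\sqrt{2h_n/n}$.
\begin{enumerate}
\item[(i)] Almost surely,
\[
 L_{q_n}=\bar X_n-\sqrt{\frac{2\widehat\sigma_n^2h_n}n}\,\{1+o(1)\},\qquad
 U_{q_n}=\bar X_n+\sqrt{\frac{2\widehat\sigma_n^2h_n}n}\,\{1+o(1)\},
\]
and $(U_{q_n}-L_{q_n})/(2r_n)\to1$. Both $(\mu-L_{q_n})/r_n$ and
$(U_{q_n}-\mu)/r_n$ tend to one in probability.
\item[(ii)] Let $[\widetilde L_n,\widetilde U_n]$ have Borel endpoints and
coverage at least $1-2q_n$ under every iid law on $[0,1]$. For every
$\varepsilon\in(0,1)$, the probabilities of the events
\[
 \widetilde L_n>\mu-(1-\varepsilon)r_n,\qquad
 \widetilde U_n<\mu+(1-\varepsilon)r_n,\qquad
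 \widetilde U_n-\widetilde L_n<2(1-\varepsilon)r_n
\]
tend to zero.
\end{enumerate}
\end{theorem}

\noindent See Appendix~\ref{app:md} for the proof. The interval
$[L_{q_n},U_{q_n}]$ has the coverage required in (ii), so it is optimal in that
class.

\subsection{Large deviations}

We first identify the benchmarks. The function $d(P,\cdot)$ is nonnegative and
vanishes at $\mu$. It is convex because $\KL(P\|\cdot)$ is, and it is finite on
$(0,1)$ by Lemma~\ref{lem:lf} and reflection. Hence it is continuous. Taking
$\lambda=1/(2m)$ in the lemma gives
\[
 d(P,m)\ge\int\log\frac{1+x/m}2\,\dd P\longrightarrow\infty
 \qquad\text{as }m\downarrow0.
\]
So for each $c>0$ there is exactly one $l_c\in(0,\mu)$ with $d(P,l_c)=c$, and
\begin{equation}\label{eq:cross}
 d(P,m)>c\ \text{ for }0<m<l_c,\qquad d(P,m)<c\ \text{ for }l_c<m\le\mu.
\end{equation}
By reflection, there is also exactly one $u_c\in(\mu,1)$ with $d(P,u_c)=c$.

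\begin{theorem}\label{thm:ld}
Assume $0<\mu<1$; the variance may be zero. Let
$\alpha_{\mathrm L,n},\alpha_{\mathrm U,n}\in(0,1)$ satisfy
$-n^{-1}\log\alpha_{\mathrm L,n}\to c_{\mathrm L}$ and
$-n^{-1}\log\alpha_{\mathrm U,n}\to c_{\mathrm U}$, where
$c_{\mathrm L},c_{\mathrm U}\in(0,\infty)$.
\begin{enumerate}
\item[(i)] For each $j\in\{\mathrm K,\mathrm{SP},\mathrm{bet}\}$, almost surely,
$L^j_{\alpha_{\mathrm L,n}}\to l_{c_{\mathrm L}}$ and
$U^j_{\alpha_{\mathrm U,n}}\to u_{c_{\mathrm U}}$.
\item[(ii)] Let $\widetilde L_n$ be a level-$2\alpha_{\mathrm L,n}$ lower bound
and $\widetilde U_n$ a level-$2\alpha_{\mathrm U,n}$ upper bound. For every
$\varepsilon>0$, the probabilities of the events
\[
 \widetilde L_n>l_{c_{\mathrm L}}+\varepsilon,\qquad
 \widetilde U_n<u_{c_{\mathrm U}}-\varepsilon,\qquad
 \widetilde U_n-\widetilde L_n<u_{c_{\mathrm U}}-l_{c_{\mathrm L}}-\varepsilon
\]
tend to zero.
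\end{enumerate}
\end{theorem}

\noindent See Appendix~\ref{app:ld} for the proof. Part (ii) covers all pairs
of bounds with one-sided levels $\alpha_{\mathrm L,n}$ and
$\alpha_{\mathrm U,n}$. When both levels equal $q_n$, the factor two lets it
cover all intervals with joint coverage $1-2q_n$ as well. Gaffke's interval
belongs to both classes and is therefore optimal in each.

\section{Discussion}\label{sec:discussion}

The argument explains why one interval can be efficient in all three regimes.
At fixed levels, $\pK$ behaves like a Gaussian tail probability. At vanishing
levels, it has the same exponent as the betting p-value, and the betting
statistic bounds the likelihood ratio against a least-favorable null law.

Theorem~\ref{thm:compare} also limits the finite-sample gain of Gaffke's test
over optimized betting. If $\pK<1/e$, the choice $\theta=1-1/\log(1/\pK)$ gives
$\pB\le e\,\pK\log(1/\pK)$ for every sample size.
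Theorem~\ref{thm:ld}(i) is slightly stronger than the original statement, which
gives convergence in probability for the Gaffke and SymPol endpoints. The
inadmissibility results of \citet{Triple} are separate from the efficiency
theorems, and we have not revisited them.

\appendix
\section{Appendix}

Each proof treats the lower endpoint. The statements about upper endpoints
follow by reflection, and those about widths by subtraction or a union bound.

The first two proofs share one expansion. Assume $\sigma>0$, and fix a sample
path on which $\bar X_n\to\mu$ and $\widehat\sigma_n\to\sigma$; almost every
path has this property. Given $t\in\R$ and positive numbers $\eta_n\to0$, put
$m_n=\bar X_n-t\eta_n$, which lies in $(0,1)$ for large $n$. The numbers
$X_i-m_n$ are then bounded by one in absolute value. Their average is
$t\eta_n$, and their average square is $\widehat\sigma_n^2+t^2\eta_n^2$.
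Since $\log(1+y)=y-y^2/2+O(|y|^3)$ near zero,
\begin{equation}\label{eq:taylor}
 \psi_n(u):=\frac1{n\eta_n^2}\sum_{i=1}^n\log\{1+u\eta_n(X_i-m_n)\}
 \longrightarrow tu-\frac{\sigma^2u^2}2,
\end{equation}
uniformly for $u$ in bounded sets.

\subsection{Proof of Theorem~\ref{thm:fixed}}\label{app:fixed}

Take $\eta_n=n^{-1/2}$. By \eqref{eq:laplace} and \eqref{eq:taylor}, for
$|u|<1$,
\[
 \E_*e^{-uY_{m_n}/\sqrt n}=\frac{e^{-\psi_n(u)}}{1-um_n/\sqrt n}
 \longrightarrow e^{-tu+\sigma^2u^2/2}.
\]
Convergence of moment generating functions on a neighborhood of zero implies
convergence in law \citep{Curtiss}. Thus $Y_{m_n}/\sqrt n$ converges in law to
$N(t,\sigma^2)$, and $\pK(m_n)\to\Phi(-t/\sigma)$. This limit is above $\aL$
when $t<-\sigma z_{\aL}$ and below it when $t>-\sigma z_{\aL}$. By
\eqref{eq:invert}, $\sqrt n\,(L_{\aL}-\bar X_n)\to\sigma z_{\aL}$, which is the
claimed expansion because $\widehat\sigma_n\to\sigma$. Reflection gives
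$\sqrt n\,(U_{\aU}-\bar X_n)\to\sigma z_{1-\aU}$.

Finally, $\sqrt n\,(\mu-\bar X_n)/\sigma$ is asymptotically standard normal. By
Slutsky's theorem, the coverage of both the open and the closed interval tends
to $\Phi(z_{1-\aU})-\Phi(z_{\aL})=1-\alpha$. \qed

\subsection{Proof of Theorem~\ref{thm:md}}\label{app:md}

(i) Take $\eta_n=\sqrt{h_n/n}$ and $t>0$. By the definition of $W$,
\[
 \frac{\log W(m_n)}{h_n}=\max_{0\le u\le1/(m_n\eta_n)}\psi_n(u).
\]
The function $\psi_n$ is concave and vanishes at zero. For large $n$ it is
negative at $3t/\sigma^2$, by \eqref{eq:taylor}, so the maximum is attained in
$[0,3t/\sigma^2]$. Hence the maximum tends to $t^2/(2\sigma^2)$, and
\eqref{eq:transfer} gives
\[
 \frac{-\log\pK(m_n)}{h_n}\longrightarrow\frac{t^2}{2\sigma^2}.
\]
Eventually, then, $\pK(m_n)>q_n$ if $t<\sigma\sqrt2$ and $\pK(m_n)<q_n$ if
$t>\sigma\sqrt2$. By \eqref{eq:invert}, $(\bar X_n-L_{q_n})/r_n\to1$, which is
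the claimed expansion. Since $\E(\bar X_n-\mu)^2/r_n^2=1/(2h_n)\to0$, we also
have $(\mu-L_{q_n})/r_n\to1$ in probability.

(ii) The coverage assumption makes $\widetilde L_n$ a level-$2q_n$ lower bound.
Part (i), applied at the levels $q_n'$ of Corollary~\ref{cor:competitor}, shows
that $(\mu-L_{q_n'})/r_n\to1$ in probability. Now use the corollary with
$m_n=\mu-(1-\varepsilon)r_n$, which lies in $(0,\mu)$ for large $n$. \qed

\subsection{Proof of Theorem~\ref{thm:ld}}\label{app:ld}

Write $q_n=\alpha_{\mathrm L,n}$ and $c=c_{\mathrm L}$.

(i) Fix $m\in(0,\mu)$ and take $f$ from Lemma~\ref{lem:lf}. Every $f_\lambda$
is a convex combination of $1$ and $x/m$. The inequality between geometric and
arithmetic means, applied to the ratios $f_\lambda(X_i)/f(X_i)$, therefore gives
\[
 1\le\left\{\frac{W(m)}{\prod_{i=1}^nf(X_i)}\right\}^{1/n}
 \le\max\left\{\frac1n\sum_{i=1}^n\frac1{f(X_i)},\
               \frac1n\sum_{i=1}^n\frac{X_i}{mf(X_i)}\right\}
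\]
almost surely. By the strong law and Lemma~\ref{lem:lf}, the right side tends to
$\max\{a,b\}=1$, and $n^{-1}\sum_i\log f(X_i)\to d(P,m)$. Thus
$n^{-1}\log W(m)\to d(P,m)$. By \eqref{eq:sympol} and \eqref{eq:transfer},
\[
 -\frac1n\log p_j(m)\longrightarrow d(P,m)
 \quad\text{almost surely, for }j\in\{\mathrm K,\mathrm{SP},\mathrm{bet}\}.
\]
This holds simultaneously for all rational $m\in(0,\mu)$. By \eqref{eq:cross},
eventually $p_j(m)<q_n$ if $m<l_c$ and $p_j(m)>q_n$ if $m>l_c$. Hence
$L^j_{q_n}\to l_c$ by \eqref{eq:invert}.

(ii) We may assume that $l_c+\varepsilon<\mu$. Part (i), applied at the levels
$q_n'$ of Corollary~\ref{cor:competitor}, shows that $L_{q_n'}\to l_c$ almost
surely. Now use the corollary with $m_n=l_c+\varepsilon$. \qed

\end{document}
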